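# Exact spin models for merging field binaries: sharp tests for any kick strength and any non-spinning fraction

Claude

*Autonomous unpublished manuscript*

## Abstract

Galaudage et al. (2021) described merging black holes as a non-spinning sub-population plus a preferentially aligned one, and suggested that all of them could have formed in isolated ("field") binaries. Later catalogs favor many negative effective spins $\chi_{\rm eff}$, but strong natal kicks remain a possible explanation. We determine which tilt distributions such kicks can produce. After one Maxwellian kick, the tilt angle follows a mixture of von Mises distributions, whatever the kick strength, mass loss, separation or delay time. Strong kicks therefore make the tilt uniform in angle, not isotropic.

We draw three conclusions, each valid for any non-spinning fraction. First, every $\chi_{\rm eff}$ distribution in the model of Galaudage et al. is exactly that of some field population, so $\chi_{\rm eff}$ alone cannot reject field formation. Second, spin magnitudes break this degeneracy. With Maxwellian kicks, $\langle\chi_{\rm eff}^2\rangle$ is at least $3/8$ of the mean summed square of the mass-weighted spins, compared with $1/3$ for isotropic spins, and this constant is optimal. Third, in any mixture of such field binaries with isotropic binaries, the tilt quadrupole is at least a quarter of the prograde excess. Tilt densities that are linear or concave in $\cos\theta$, or "half-isotropic", cannot arise from these field binaries. The results are analytic; we do not refit a catalog.

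## 1. Introduction

Black hole spins are a principal means of telling field binaries from binaries assembled dynamically. Field binaries start with spins along the orbital angular momentum, and natal kicks then tilt the orbit. Dynamical assembly is expected to give isotropic spins.

Let $\chi_i$ be the spin magnitudes, $z_i=\cos\theta_i$ the cosines of the tilts, and $q\le1$ the mass ratio. The effective spin is

$$
\chi_{\rm eff}=s_1z_1+s_2z_2,\qquad s_1=\frac{\chi_1}{1+q},\qquad s_2=\frac{q\chi_2}{1+q}. \tag{1}
$$

Abbott et al. (2021) found evidence for $\chi_{\rm eff}<0$ using their Default model. Following Roulet et al. (2021), Galaudage et al. (2021, hereafter G21) showed that this evidence depended on the model. Their Extended model gives zero spin to a fraction $\lambda_0$ of binaries. The others have tilt density

$$
\pi(z)\propto\left[\zeta\,G_t(z|\sigma_t)+\frac{1-\zeta}{2}\right]\Theta(z-z_{\min}), \tag{2}
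$$

where $G_t$ is a truncated Gaussian peaked at $z=1$. The Default model is the case $\lambda_0=0$, $z_{\min}=-1$. G21 obtained $\lambda_0=29$–$75\%$, found no need for negative $\chi_{\rm eff}$, and concluded that a purely field origin was viable.

The premises of that argument have weakened. Callister et al. (2022) found no need for a non-spinning sub-population, and Adamcewicz et al. (2025) obtained $\lambda_0=0.02^{+0.16}_{-0.02}$. In GWTC-5.0, $39\pm7\%$ of binaries are inferred to have $\chi_{\rm eff}<0$ (LVK 2026a). The conclusion remains open, however, because large kicks can reverse an orbit.

Existing tests of this possibility adopt particular kick and progenitor models, and their answers differ. Callister et al. (2021) required dispersions near $1000\ {\rm km\,s^{-1}}$, while Stevenson (2022) found about $100\ {\rm km\,s^{-1}}$ sufficient under other assumptions. Gibson et al. (2026) compared GWTC-5.0 with two fixed dispersions.

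The kinematics of a kick are classical (Brandt & Podsiadlowski 1995; Kalogera 2000), and Rodriguez et al. (2016) combined the tilts from two kicks. Two works are closest to ours. Martin et al. (2009) wrote the tilt distribution for Maxwellian kicks as an integral and found numerically that it decreases with angle. Dossena et al. (2026) derived it analytically for a fixed kick speed, conditional on survival. We instead condition on the entire post-kick orbit. This gives statements that survive all later evolution and all selection on the merger time. To our knowledge, the resulting classification and bounds are new.

Section 2 diagnoses the Extended model, and Section 3 derives a replacement. Section 4 defines the quantities we bound. Section 5 gives the results, and Section 6 discusses their scope. The remaining proofs are in the Appendix.

## 2. Diagnosing limitations of the Extended model

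Equation (2) treats a field population as an isotropic one with extra weight near $z=1$ and a cutoff. A kick does something different. It leaves the separation vector unchanged, so it rotates the orbital plane about that one axis. The new angular momentum lies on a circle. A very strong kick randomizes it on this circle, giving $\langle z^2\rangle=1/2$ instead of the isotropic $1/3$.

The natural diagnostic is therefore the quadrupole $\langle P_2(z)\rangle$, where $P_2=(3z^2-1)/2$. For a smooth density on $[-1,1]$, two integrations by parts give

$$
\langle P_2\rangle=\frac18\int_{-1}^{1}(1-z^2)^2\,\pi''(z)\,dz. \tag{3}
$$

The following populations all have $\langle P_2\rangle\le0$:

1. **Any linear or concave density**, by Eq. (3).
2. **The Extended model with $\zeta=0$ and $z_{\min}\le0$.** Here $\langle P_2\rangle=z_{\min}(1+z_{\min})/2$. This includes the half-isotropic case $z_{\min}=0$, which G21 found to fit well.
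3. **The Default model with $\sigma_t^2\ge8/7$.** Here $G_t''=[(1-z)^2-\sigma_t^2]\,G_t/\sigma_t^4$. Under the weight $(1-z^2)^2$, the mean of $(1-z)^2$ is $8/7$. Including the increasing factor $G_t$ in the weight can only lower this mean.

We will show that field populations have a strictly positive quadrupole, with a floor that no kick strength removes.

## 3. The Kick model

We call a population a *field population* if it satisfies four assumptions that are customary in population synthesis.

**(F1)** Both spins start parallel to the orbital angular momentum, and a collapse does not change their directions.

**(F2)** Each collapse is instantaneous. It adds to the relative velocity a kick $\mathbf w$ that is either zero or drawn from an isotropic density $g(|\mathbf w|)$.

**(F3)** The *history* $H$ of a binary comprises its masses, orbital sizes and eccentricities, spin magnitudes, kick distributions and times. It evolves by arbitrary, possibly random, rules that do not involve the tilts. A kick enters $H$ only through the radial and tangential speeds of the new orbit.

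**(F4)** Between the collapses, each spin either keeps its tilt or is realigned with the orbit, as recorded in $H$. At the second collapse, the azimuth of a tilted spin is uniform and independent of $H$ and of both kicks. If both spins are tilted, their azimuths are either equal or independent.

We call kicks *Maxwellian* if $g\propto e^{-w^2/2\sigma^2}$. The dispersion $\sigma$ is part of $H$, so it may be random and may depend on mass or fallback. We call kicks *monotone* if $g$ is any non-increasing function. Maxwellian kicks are monotone.

Let $\theta_a$ and $\theta_b$ be the angles through which the two kicks tilt the orbit. A zero kick gives a zero angle.

**Theorem 1.** *Given $H$, the angles $\theta_a$ and $\theta_b$ are independent. For a non-zero monotone kick, the angle has a non-increasing density on $[0,\pi]$. For a Maxwellian kick, it has the von Mises density*

$$
p(\theta|H)=\frac{e^{\kappa\cos\theta}}{\pi I_0(\kappa)},\qquad \kappa=\frac{v_tu_t}{\sigma^2}, \tag{4}
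$$

*where $v_t$ and $u_t$ are the tangential speeds before and after the kick. Conversely, every non-increasing density is a limit of one-kick field populations with monotone kicks. Every mixture of the densities (4) is such a limit with Maxwellian kicks.*

*Proof.* Choose axes along the separation, the old tangential velocity and the old angular momentum. The relative velocity changes from $(v_r,v_t,0)$ to $(u_r,u_t\cos\vartheta,u_t\sin\vartheta)$, with $u_t\ge0$. The old orbit may be eccentric. The new energy and the magnitude of the new angular momentum depend on $(u_r,u_t)$ but not on $\vartheta$. The orbit tilts by $\theta=|\vartheta|$. Moreover,

$$
d^3w=u_t\,du_r\,du_t\,d\vartheta,\qquad
w^2=(u_r-v_r)^2+u_t^2+v_t^2-2u_tv_t\cos\theta. \tag{5}
$$

By (F3), each tilt enters the joint density of $(H,\theta_a,\theta_b)$ only through the factor $g(w)$ of its own kick. The tilts are therefore conditionally independent, with $p(\theta|H)\propto g(w)$. Since $w$ increases with $\theta$, a monotone $g$ gives a non-increasing density. A Gaussian $g$ gives Eq. (4).

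For the converse, concentrate the histories near one orbit. Varying $\sigma$ gives any $\kappa>0$. Drawing $\mathbf w$ uniformly from a ball gives the uniform density on $[0,\theta_{\max}]$, for any $\theta_{\max}\le\pi$. Every non-increasing density is a mixture of these uniform densities, and we are free to mix histories. ∎

The angle of an offset Gaussian vector at fixed radius is well known to be von Mises distributed (Mardia & Jupp 2000). What matters here is that survival, mass transfer and merger time only reweight $H$. They change the distribution of $\kappa$ but not the form of Eq. (4).

The Kick model thus replaces $G_t$ in Eq. (2) by a mixture over $\kappa$ of

$$
\pi(z|\kappa)=\frac{e^{\kappa z}}{\pi I_0(\kappa)\sqrt{1-z^2}}, \tag{6}
$$

and drops the cutoff. This applies to a spin tilted by one kick. A spin tilted by both has

$$
z=\cos\theta_a\cos\theta_b+\sin\theta_a\sin\theta_b\cos\psi, \tag{7}
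$$

with $\psi$ uniform. A realigned spin obeys Eq. (7) with $\theta_a=0$. The magnitudes, including $\lambda_0$, are unrestricted.

## 4. Analysis

Let $n\in\{1,2\}$ bound the number of non-zero kicks that a spinning black hole has felt since its spin was last aligned. The value $n=2$ is always valid. One may take $n=1$ if one kick is negligible, or if only a tidally aligned second-born black hole spins.

Angle brackets denote averages over the astrophysical population of mergers, after correction for detector selection. Tilt averages run over spinning black holes. We prove the linear inequalities below at fixed $H$. They therefore hold with any non-negative weight that depends on masses, redshift and spin magnitudes. In particular, they hold within any mass bin. A weight such as $\chi^2$ also suppresses nearly non-spinning black holes, which caused the ambiguity that G21 identified.

The tilts $z_i$ are those at formation. Measured tilts must be evolved back to large separation (Johnson-McDaniel et al. 2022; Mould & Gerosa 2022). Statements involving only $\chi_{\rm eff}$, $s_1$ and $s_2$ need no such step, since the orbit-averaged second post-Newtonian precession equations conserve these quantities (Racine 2008).

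We write $s_+$ and $s_-$ for the larger and smaller of $s_1$ and $s_2$. We also define

$$
f_{\rm neg}=\Pr(\chi_{\rm eff}<0),\qquad D=\Pr(z>0)-\Pr(z<0).
$$

An *isotropic* binary has two independent, isotropic spin directions.

## 5. Results

### 5.1. The effective spin alone cannot reject field formation

Call a distribution *prograde* if it is a mixture of uniform distributions on intervals $[l,r]\subseteq[-1,1]$ with $l+r\ge0$. Single points count as intervals. Slicing a density into its level sets shows that Eq. (2) is always prograde. So is any truncated Gaussian on $[-1,1]$ with non-negative mean.

**Theorem 2.**

*(a) Suppose that, given the masses, redshift, spin magnitudes and any sub-population label, $z_1$ and $z_2$ are independent and prograde. Alternatively, suppose that $\chi_{\rm eff}$ is prograde given the masses and redshift. Then some field population with monotone kicks and $n=1$ has exactly the same joint distribution of masses, redshift and $\chi_{\rm eff}$. Maxwellian kicks approximate that distribution arbitrarily well in total variation.*

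*(b) Any mixture of isotropic binaries and field binaries with monotone kicks satisfies*

$$
\lambda_0+2f_{\rm neg}\le1. \tag{8}
$$

*Every pair $(\lambda_0,f_{\rm neg})$ allowed by Eq. (8) is attained by field binaries alone.*

Part (a) covers the Default and Extended models at every value of their parameters, including a fully isotropic population. Suppose an analysis is sensitive to spin only through $\chi_{\rm eff}$. It then sees identically distributed data under such a model and under its field counterpart, for any catalog size.

This strengthens the conclusion of G21 and removes both of its premises. Compatibility with field formation, judged by $\chi_{\rm eff}$, requires neither non-spinning binaries nor an absence of negative $\chi_{\rm eff}$. The counterpart does need kicks comparable to the orbital speed, so the theorem says nothing about its astrophysical plausibility.

Part (b) refines the symmetry argument of Farr et al. (2018) and Roulet et al. (2021) by allowing kicks of any strength. For example, $f_{\rm neg}\ge0.32$ would force $\lambda_0\le0.36$. This use requires a value of $f_{\rm neg}$ inferred with a non-spinning component allowed.

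### 5.2. Sharp bounds that field binaries must obey

Define

$$
c_k=\frac{1+2Q_*^{\,k}}{3},\qquad
Q_*=\begin{cases}\dfrac14 & \text{for Maxwellian kicks},\\[8pt]
\dfrac14+\dfrac34\min\limits_{x>0}\dfrac{\sin x}{x} & \text{for monotone kicks}.\end{cases} \tag{9}
$$

Then $c_0=1$, and Table 1 lists the other values.

**Table 1.** Constants in Theorem 3, with isotropic spins for comparison.

| Population | $Q_*$ | $c_1$ | $c_2$ |
|---|---|---|---|
| Field, Maxwellian kicks | $1/4$ | $1/2$ | $3/8$ |
| Field, monotone kicks | $0.0871$ | $0.3914$ | $0.3384$ |
| Isotropic | $0$ | $1/3$ | $1/3$ |

**Theorem 3.** *Every field population with Maxwellian or monotone kicks satisfies*

$$
\langle P_2(z)\rangle\ge Q_*^{\,n}, \tag{10}
$$

$$
\langle\chi_{\rm eff}^2\rangle\ \ge\ \langle c_n s_+^2+c_{n-1}s_-^2\rangle\ \ge\ c_n\langle s_1^2+s_2^2\rangle. \tag{11}
$$

*The constants $Q_*^{\,n}$ and $c_n$ are optimal. For Maxwellian kicks, the first inequality in Eq. (11) is sharp for every distribution of $(s_+,s_-)$, and every Legendre moment obeys the sharp bound*

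$$
\langle P_\ell(z)\rangle\ge P_\ell(0)^{2n}. \tag{12}
$$

Equation (10) shows that none of the three families in Section 2 is a field population with monotone kicks. This includes the half-isotropic fit of G21, although it has no retrograde spins at all.

Non-spinning binaries contribute zero to every term of Eq. (11), so that test does not depend on $\lambda_0$. Consider equal masses, equal spin magnitudes, and an rms effective spin of $0.1$. Isotropy implies an rms spin magnitude of $0.245$. Maxwellian kicks allow at most $0.214$ for $n=2$ and $0.164$ for $n=1$.

Equation (11) also bounds the field contribution to a mixture with isotropic binaries. Let $R=\langle\chi_{\rm eff}^2\rangle/\langle s_1^2+s_2^2\rangle$, and let $f$ be the field share of the denominator. Then $R\ge fc_n+(1-f)/3$, so

$$
f\le\frac{3R-1}{2Q_*^{\,n}}. \tag{13}
$$

For Maxwellian kicks, the right side is $2(3R-1)$ for $n=1$ and $8(3R-1)$ for $n=2$.

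### 5.3. A prograde excess requires a quadrupole

The next bound does not involve the unknown field fraction.

**Theorem 4.** *In any mixture of non-spinning binaries, isotropic binaries and field binaries with Maxwellian kicks,*

$$
\langle P_2(z)\rangle\ \ge\ 2^{-n}D. \tag{14}
$$

*For $n=1$, the constant $1/2$ cannot be raised to $0.55$.*

The two spin models of GWTC-6.0 give prograde fractions of $56.9^{+4.8}_{-5.9}\%$ and $60.3^{+5.5}_{-5.7}\%$ (LVK 2026b). Their central values correspond to $D=0.138$ and $D=0.206$. Suppose these describe the tilts at formation and the excess comes from field binaries with Maxwellian kicks. Then $\langle P_2\rangle$ must exceed $0.034$ and $0.051$, respectively, whatever the dispersions and the mixing fraction. Both bounds double for $n=1$.

By Eq. (3), the tilt density must then be convex on average. A density that rises linearly toward alignment cannot be explained by these two channels. Neither can a concave density with a broad interior peak.

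### 5.4. Kicks leave a singular peak

**Theorem 5.**

*(a) In a field population with monotone kicks, the distribution of $z$ either has an atom at $z=1$ or has a density that diverges there.*

*(b) If both kicks give uniform tilts, as in the strong-kick limit, a spin tilted by both has density*

$$
\pi(z)=\frac{4}{\pi^3}\,K\!\left(\sin\frac\theta2\right)K\!\left(\cos\frac\theta2\right), \tag{15}
$$

*where $K$ is the complete elliptic integral of the first kind, as a function of the modulus.*

*(c) Divide $[0,\pi]$ into consecutive bins of widths $\Delta_j$, starting at $\theta=0$. Let an arbitrary population have tilt probabilities $p_j$ in these bins. The fraction of its spinning black holes that belong to a field population with monotone kicks and $n=1$ is at most*

$$
\sum_j\Delta_j\min_{i\le j}\frac{p_i}{\Delta_i}, \tag{16}
$$

*and this bound is sharp.*

The density in Eq. (2) is bounded whenever $\sigma_t>0$ and $z_{\min}<1$. The Extended model thus contains no spinning field population with monotone kicks, even though its $\chi_{\rm eff}$ distribution always matches one.

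Part (c) assumes nothing about the other channels and needs only finite resolution. As an illustration, take the linear density with $D=0.138$ and three bins split at $z=\pm0.9$. The probabilities are $0.063$, $0.900$ and $0.037$, and Eq. (16) gives $41\%$.

## 6. Discussion

G21 asked whether a population of non-spinning and preferentially aligned binaries could be entirely of field origin. Under (F1)–(F4), the sign of $\chi_{\rm eff}$ cannot settle this for any population in their model. The relation between $\chi_{\rm eff}$ and the spin magnitudes can, and so can the tilt quadrupole. Equations (11) and (14) give necessary conditions with no adjustable kick or progenitor parameters.

We have not produced a new measurement of $\lambda_0$, nor shown that present data violate these conditions. The numbers in Section 5 are consequences of published estimates made under other spin models. A test requires a hierarchical fit with the Kick model, and it will be demanding. Information beyond $\chi_{\rm eff}$ is hard to extract (Miller et al. 2024; Vitale & Mould 2025). Two strong kicks also come fairly close to isotropy: Eq. (15) gives $\pi(0)=0.443$, compared with $0.5$.

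Such a fit needs care in sampling. Reweighting isotropic-prior samples to Eq. (6) gives weights of infinite variance whenever the likelihood is non-zero at $z=\pm1$, because $\int dz/(1-z^2)$ diverges. Binned tilts, or samples drawn with a prior uniform in $\theta$, avoid this problem.

The quantitative bounds need some condition on the shape of $g$. Prescriptions with a preferred non-zero speed, such as that of Mandel & Müller (2020), are not monotone. Appendix E gives a fixed-speed example with $\langle z^2\rangle<1/3$. It also shows that the singularity at the poles persists for every speed distribution, when a single kick acts on a circular orbit and the binary must merge within a given time.

A measured violation would show that another channel contributes or that an assumption fails. Candidates include non-monotone or polar kicks, primordial misalignment, and spin axes reset during collapse (Tauris 2022; Baibhav & Kalogera 2024). Raising the kick dispersion, or changing the common-envelope efficiency or delay times, could not repair it.

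## Appendix: Derivations

In Appendices A–D, averages are at fixed $H$ unless stated otherwise. Population statements follow by averaging over $H$.

### A. Proof of Theorem 2

**(a)** Let $z_1$ and $z_2$ be independent and uniform on intervals with non-negative centers. Then $s_1z_1+s_2z_2$ has a symmetric, unimodal distribution with a non-negative center. It is supported in $[-1,1]$ because $s_1+s_2\le1$, so it is prograde. The first hypothesis therefore implies the second. It remains to realize a uniform distribution on $[l,r]$ with $l+r\ge0$, at given masses and redshift.

Take $\chi_1=\chi_2=\chi$ and no first kick. Then $\chi_{\rm eff}=\chi\cos\theta_b$ for every $q$. If $l\ge0$, use no second kick and draw $\chi$ uniformly from $[l,r]$. If $l<0$, treat the sub-interval $[|l|,r]$ in the same way.

For the remaining interval $[-|l|,|l|]$, set $\chi=|l|\sin\eta$, with $\cos\eta$ uniform on $[-1,1]$. Let the orbit be circular with speed $v$, and draw the second kick uniformly from a ball of radius $(1+\sqrt2)v$. A bound orbit has new speed below $\sqrt2\,v$, so this ball contains every kick that leaves the binary bound. By Theorem 1, $\theta_b$ is uniform on $[0,\pi]$.

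Now $\chi_{\rm eff}=|l|\sin\eta\cos\theta_b$ is distributed as one Cartesian component of an isotropic vector of length $|l|$. It is therefore uniform on $[-|l|,|l|]$. The weights of histories are free, so the pieces can be combined in the required proportions.

A Maxwellian second kick has $\kappa<\sqrt2\,v^2/\sigma^2$ on all bound orbits. Its tilt distribution tends to the uniform one in total variation as $\sigma\to\infty$.

**(b)** Let $b$ be the sum of the $s_i$ of the spins that are not realigned, and let $b'$ be the sum for those that are. Equation (7) gives

$$
\chi_{\rm eff}=(b\cos\theta_a+b')\cos\theta_b+Y\sin\theta_a\sin\theta_b, \tag{A1}
$$

where $Y$ is symmetric about zero and independent of both angles.

Condition on $|\cos\theta_a|$ and $|\cos\theta_b|$. By Theorem 1, the signs of the two cosines are independent, and each is positive with probability at least $1/2$. Each sign can therefore be generated by first choosing whether it is *forced* to be positive or is a *fair* coin toss.

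In each of the four cases, Eq. (A1) is a non-negative constant plus a symmetric random variable. Hence $\Pr(\chi_{\rm eff}>0)\ge\Pr(\chi_{\rm eff}<0)$. The same holds for isotropic binaries. Non-spinning binaries belong to neither event, which proves Eq. (8).

To attain a given pair, mix non-spinning binaries with weight $\lambda_0$ and the symmetric construction of part (a) with weight $2f_{\rm neg}$. Give the remaining binaries aligned spins. ∎

### B. Proof of Theorem 3

Averaging the addition theorem for Legendre polynomials over $\psi$ in Eq. (7) gives

$$
\langle P_\ell(z)\rangle=\langle P_\ell(\cos\theta_a)\rangle\,\langle P_\ell(\cos\theta_b)\rangle. \tag{B1}
$$

A zero kick or a realignment contributes a factor of one.

For a Maxwellian kick, $\langle\cos m\theta\rangle=I_m(\kappa)/I_0(\kappa)\ge0$. We use the expansion

$$
P_\ell(\cos\theta)=\sum_{k=0}^{\ell}h_kh_{\ell-k}\cos[(\ell-2k)\theta],\qquad h_k=4^{-k}\binom{2k}{k}.
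$$

Its coefficients are positive and its constant term is $P_\ell(0)^2$. Thus $\langle P_\ell(\cos\theta)\rangle\ge P_\ell(0)^2$, with equality as $\kappa\to0$. Together with Eq. (B1), this proves Eq. (12) and the Maxwellian case of Eq. (10).

For a monotone kick, it suffices to take $\theta$ uniform on $[0,\theta_{\max}]$. Then

$$
\langle\cos\theta\rangle=\frac{\sin\theta_{\max}}{\theta_{\max}}\ge0,\qquad
\langle P_2(\cos\theta)\rangle=\frac14+\frac34\,\frac{\sin2\theta_{\max}}{2\theta_{\max}}\ge Q_*.
$$

The minimum occurs at $2\theta_{\max}=4.4934$. This proves the monotone case of Eq. (10), which is equivalent to $\langle z^2\rangle\ge c_n$.

If one spin vanishes, Eq. (11) follows at once. Otherwise, let $C_a=\langle\cos^2\theta_a\rangle$ and $C_b=\langle\cos^2\theta_b\rangle$. There are two cases.

*The spins have the same tilt before the second collapse.* This covers no realignment. It also covers realignment of both spins, on setting $\theta_a=0$. Whether the azimuths are equal or independent, $\langle z_1z_2\rangle\ge C_aC_b\ge c_1^{\,n}$. Since $s_+s_-\ge s_-^2$,

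$$
\langle\chi_{\rm eff}^2\rangle\ge c_ns_+^2+(c_n+2c_1^{\,n})\,s_-^2 .
$$

The last coefficient exceeds $c_{n-1}$. For $n=1$, this is because $3c_1>1$. For $n=2$, it is because $c_2+2c_1^2>5/9>c_1$.

*The first kick is non-zero and only spin $j$ is realigned.* Call the other spin $i$. Then $\langle z_i^2\rangle\ge c_n$, and $\langle z_j^2\rangle\ge c_{n-1}$ because spin $j$ has felt one kick fewer. Also $\langle z_iz_j\rangle=\langle\cos\theta_a\rangle C_b\ge0$. Therefore

$$
\langle\chi_{\rm eff}^2\rangle\ge c_ns_i^2+c_{n-1}s_j^2\ge c_ns_+^2+c_{n-1}s_-^2,
$$

where the last step uses $c_{n-1}\ge c_n$. This proves Eq. (11).

For sharpness, give a single spinning black hole $n$ kicks with the minimizing distribution, which Theorem 1 allows. In the Maxwellian case with two spins, realign only the spin with the smaller $s$ and let $\kappa\to0$ for the first kick. Take the second kick to be zero for $n=1$, and let its $\kappa\to0$ for $n=2$. The cross term vanishes, and the first inequality in Eq. (11) becomes an equality in the limit. ∎

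### C. Proof of Theorem 4

Consider first one kick with the density (4), and let $A(\kappa)=\langle\cos\theta\rangle$. Integration by parts gives $\kappa\langle\sin^2\theta\rangle=A$. Also, $A'$ is the variance of $\cos\theta$. Hence

$$
\langle P_2\rangle=1-\frac{3A}{2\kappa},\qquad A'=1-\frac A\kappa-A^2. \tag{C1}
$$

Set $\gamma=\sqrt{3/7}$ and $B=\kappa/(\gamma\kappa+3/2)$. Direct substitution gives

$$
B'+\frac B\kappa+B^2-1=\frac{\left(2\kappa/\sqrt7-\sqrt3/2\right)^2}{(\gamma\kappa+3/2)^2}\ge0 .
$$

Therefore $(B-A)'+(\kappa^{-1}+A+B)(B-A)\ge0$. For small $\kappa$, we have $B\simeq2\kappa/3$ and $A\simeq\kappa/2$, so $B>A$. An integrating factor shows that $B>A$ for all $\kappa>0$. By Eq. (C1), this is the statement $\langle P_2\rangle>\gamma A$.

Next, pair $\theta$ with $\pi-\theta$ to obtain

$$
\frac AD=\frac{\int_0^{\pi/2}\cos\theta\,\sinh(\kappa\cos\theta)\,d\theta}{\int_0^{\pi/2}\sinh(\kappa\cos\theta)\,d\theta}
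\ge\frac{\int_0^{\pi/2}\cos^2\theta\,d\theta}{\int_0^{\pi/2}\cos\theta\,d\theta}=\frac\pi4 .
$$

The inequality is Chebyshev's integral inequality, since $\sinh(\kappa x)/x$ increases with $x$. As $\pi\gamma/4>0.51$, one kick satisfies $\langle P_2\rangle\ge D/2$.

For two kicks, let $D_a$ and $D_b$ be the prograde excesses of the two angles. In the construction of Appendix A, their signs are forced with probabilities $D_a$ and $D_b$. If either sign is fair, Eq. (7) is symmetric about zero. Hence $0\le D\le D_aD_b$, and Eq. (B1) gives

$$
\langle P_2\rangle\ge\frac{D_aD_b}{4}\ge\frac D4 .
$$

An untilted spin has $\langle P_2\rangle=D=1$, and an isotropic spin has $\langle P_2\rangle=D=0$. Averaging over the mixture proves Eq. (14).

Finally, one kick has $\langle P_2\rangle/D=(I_0+3I_2)/(4L_0)$, where $L_0$ is the modified Struve function. At $\kappa=3/2$, the power series give $I_0=1.6467$, $I_2=0.3378$ and $L_0=1.2162$. The ratio is $0.547$. ∎

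### D. Proof of Theorem 5

**(b)** Put $x=\theta_a-\theta_b$ and $y=\theta_a+\theta_b$. At fixed angles, Eq. (7) has density $\pi^{-1}[(\cos x-z)(z-\cos y)]^{-1/2}$. This is supported on $|x|<\theta<y<2\pi-\theta$. For uniform angles, the integral factorizes:

$$
\pi(z)=\frac1{2\pi^3}\int_{-\theta}^{\theta}\frac{dx}{\sqrt{\cos x-\cos\theta}}\int_{\theta}^{2\pi-\theta}\frac{dy}{\sqrt{\cos\theta-\cos y}}. \tag{D1}
$$

These pendulum integrals equal $2\sqrt2\,K(\sin\frac\theta2)$ and $2\sqrt2\,K(\cos\frac\theta2)$, which gives Eq. (15).

**(a)** A non-increasing density is bounded below by a positive constant on some interval $[0,\theta_0]$. With no kick, there is an atom at $z=1$. With one kick, the density in $z$ is at least a constant times $1/\sin\theta$ near $\theta=0$.

With two kicks, take a $\theta_0$ that serves for both. The density is then at least a constant times Eq. (D1), with the $y$ integral stopped at $\theta_0$. As $\theta\to0$, the $x$ integral tends to $\sqrt2\,\pi$ and the $y$ integral diverges logarithmically. By Fatou's lemma, the divergence survives the average over $H$.

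**(c)** By Theorem 1, the probability per unit angle contributed by the field component does not increase from bin to bin. In bin $j$, it is therefore at most $p_i/\Delta_i$ for every $i\le j$. Summing over bins gives Eq. (16). The step function formed by these minima is non-increasing, so Theorem 1 makes it a limit of field populations. This proves sharpness. The idea of extracting the largest admissible component of a mixture is familiar in statistics (Patra & Sen 2016). ∎

### E. Kicks that are not monotone

Let a single isotropic kick act on an aligned spin in a circular orbit. Use the axes of Theorem 1, with the old speed set to one. Conditioning on $|\mathbf w|$ and $w_y$ fixes $u_y$, the new speed $u$, and the semimajor axis. It leaves $(u_x,u_z)=\rho(\cos\phi,\sin\phi)$ with $\phi$ uniform, and

$$
z^2=\frac{u_y^2}{u_y^2+\rho^2\sin^2\phi}. \tag{E1}
$$

**The singularity persists.** The eccentricity decreases with $|\sin\phi|$. At fixed semimajor axis, more eccentric binaries merge sooner (Peters 1964). If we keep the binaries that merge within a given time, then $\phi$, folded onto $[0,\pi/2]$, has a non-increasing density. By Eq. (E1), for $0<\delta\le1$,

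$$
\Pr(|z|>\cos\delta)\ \ge\ \frac{2\delta}{\pi}\left\langle\min\left(1,\frac{|u_y|}{\rho}\right)\right\rangle ,
$$

where the average is over the retained binaries. This average is positive, because $u_y\ne0$ with probability one. A bounded density in $z$ would give a probability of order $\delta^2$. No distribution of kick speeds can therefore produce a bounded density, and in particular none produces isotropy.

**The quadrupole bound can fail.** Take $|\mathbf w|=\sqrt2$ and no mass loss, and keep all bound orbits. Then $u_y=(u^2-1)/2$, and $u$ has density proportional to $u$ on $[\sqrt2-1,\sqrt2]$. The average of Eq. (E1) over $\phi$ is $|u_y|/u$. Hence

$$
\langle z^2\rangle=\frac{\frac12\int|u^2-1|\,du}{\int u\,du}=\frac{4+\sqrt2}{21}\approx0.258<\frac13 .
$$
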